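\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\q}{\mathrm{q}}

\title[Optimal Thermometers in $k$-Spin Ising Models]{Optimal Thermometers and a Five-Body Threshold\\ in $k$-Spin Ising Models}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The heat capacity of a Gibbs measure is the Fisher information that one sample carries about the logarithm of the temperature. We determine how large it can be for an Ising model on $N$ spins with interactions of order at most $k$. For $k=2,3,4$ the optimum equals, up to an exponentially small error, that of an unconstrained system with $(1-2^{1-k})2^N$ states, and the Star model attains it to this accuracy. The pattern breaks at $k=5$, where a Curie--Weiss model at phase coexistence comes within $o(1)$ of the unconstrained optimum on all $2^N$ states. Every four-body Hamiltonian, commuting or not, falls short by order $N$. For $k=2$ we settle two conjectures of Abiuso et al. The Star model is never exactly optimal for $N\ge3$, but for large $N$ the optimizer is unique up to symmetry and differs from a Star model by one exponentially small coupling. For every $N$, the first excited level above a unique ground state has degeneracy at most $2^{N-1}+N-1$.
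\end{abstract}

\maketitle

\section{Introduction}

A system in equilibrium with a heat bath can serve as a thermometer: one observes its state and estimates the temperature. If the energy is $H$, measured in units of the true temperature, the observation has law $\pi\propto e^{-H}$. The Fisher information for the logarithm of the temperature is then the heat capacity
\[
\cC(H):=\operatorname{Var}_\pi(H).
\]
The same formula holds for quantum systems, with $\pi$ the Gibbs distribution on the eigenstates of $H$. A basic design problem in equilibrium thermometry is therefore to maximize $\cC(H)$ over the Hamiltonians that one can build (see the survey \cite{survey}).

Without constraints, the answer is known. Among systems with $D$ states, the maximum $\cC^*(D)\sim\frac14\log^2D$ is attained by one ground state lying below a single excited level \cite{correa,reebwolf}. On $N$ spins this spectrum can be realized with $N$-body interactions \cite{mok}. Abiuso et al.\ \cite{abiuso} asked how well pair interactions can do. Numerical optimization led them to the \emph{Star model}, in which one spin switches a magnetic field on all the others. They showed that it achieves at least $\cC^*(2^{N-1})$, and they conjectured that
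\begin{enumerate}
\item[(A)] the Star model is the global optimum among two-body Ising Hamiltonians, as their computations indicated for $N\ge6$;
\item[(B)] in a two-body Ising Hamiltonian with a unique ground state, the first excited level has degeneracy at most $2^{N-1}+N-1$.
\end{enumerate}
Their computations for $N\le9$ also found no benefit from noncommuting terms. Recently, L\'opez Gonz\'alez et al.\ \cite{lopez} introduced $k$-body versions of the Star model and of the permutation-invariant model. They optimized these numerically and left open the optimum for general $N$ and $k$. To our knowledge, the only upper bound available for growing $N$ and fixed $k\geq2$ has been $\cC^*(2^N)$, which ignores the constraint.

In this paper we solve the problem for Ising models, for every fixed $k\ge2$, up to an additive error that tends to zero. A \emph{$k$-spin Ising Hamiltonian} is a function
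\[
H(\sigma)=\sum_{S\subseteq[N],\ |S|\le k}J_S\prod_{i\in S}\sigma_i,\qquad \sigma\in\{-1,1\}^N,
\]
with arbitrary real couplings $J_S$. A \emph{$k$-local Hamiltonian} is a real linear combination of Pauli strings of weight at most $k$ on $N$ qubits. Let $\cC_k(N)$ and $\cC_k^\q(N)$ be the suprema of $\cC(H)$ over these two classes, so that $\cC_k(N)\le\cC^\q_k(N)\le\cC^*(2^N)$. Our results are as follows.

\begin{itemize}
\item For $k=2,3,4$, the best Ising thermometer behaves like an ideal one that uses a fraction $\frac12,\frac34,\frac78$ of the states. The $k$-body Star model is optimal up to an exponentially small error (Theorem \ref{thm:small}).

\item For $k=5$ the fraction is not $\frac{15}{16}$ but $1$, and it is reached by a mean-field model at a first-order transition. Five is the smallest order at which this is possible, even for noncommuting Hamiltonians (Theorem \ref{thm:five}).

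\item Conjecture (A) is false as stated, for every $N\ge3$, but it holds up to an error $O(N^44^{-N})$. For large $N$ we identify the form of the exact optimizer, and we show that noncommuting terms do strictly better (Theorem \ref{thm:two}).

\item Conjecture (B) is true for every $N$ (Theorem \ref{thm:deg}).
\end{itemize}

\subsection{Related Work on Anti-Concentration}
A good thermometer has a constant fraction of its energy levels in a window of bounded width. For Ising models this is a concentration property of a low-degree polynomial, which is the subject of polynomial Littlewood--Offord theory. We use the anti-concentration theorem of Razborov and Viola \cite{rv}, later improved by Meka, Nguyen and Vu \cite{mnv}, to prove an inverse statement in $L^2$ (Proposition \ref{prop:inverse}). That statement is in the spirit of the regularity lemmas for polynomial threshold functions \cite{dstw}. Its proof borrows from \cite{rv} the idea of lowering the degree by fixing a small set of variables, and it uses the standard device of flipping random blocks of variables.

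Concentration alone does not decide our problem, since a constant polynomial is perfectly concentrated. We must also show that a flat band of levels cannot coexist with a deep, isolated ground state. This is where the threshold at five arises.

\subsection{Organization}
Section \ref{sec:main} contains the statements and Section \ref{sec:proofs} the proofs. Section \ref{sec:witness} applies the results to certifying the order of the interactions from the heat capacity. Two estimates for polynomials on the cube are proved in the Appendix.

\section{Main Results}\label{sec:main}

We first fix a convenient scale for the heat capacity. We then treat $k\le4$, the threshold at $k=5$, and the finer results for $k=2$.

\subsection{Preparations}
For $x\ge2$ put
\begin{equation}\label{eq:param}
D(x):=1+e^x\,\frac{x-2}{x+2},\qquad \cC^*(D(x)):=\frac{x^2}4-1 .
\end{equation}
The map $D(\cdot)$ is an increasing bijection from $[2,\infty)$ to $[1,\infty)$. For integer $D$, the value $\cC^*(D)$ is the unconstrained optimum of \cite{correa}, and $x$ is the optimal gap. As $D\to\infty$,
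\begin{equation}\label{eq:asymp}
x=\log D+o(1),\qquad \cC^*(D)=\tfrac14\log^2D+1+o(1),\qquad \frac{d\cC^*}{dD}\sim\frac{\log D}{2D}.
\end{equation}

\begin{definition}
The \emph{effective dimension} of $H$ is the number $\cD(H)\ge1$ with $\cC(H)=\cC^*(\cD(H))$. We define $\cD_k(N)$ and $\cD_k^\q(N)$ from $\cC_k(N)$ and $\cC_k^\q(N)$ in the same way.
\end{definition}

Up to an additive constant, the $k$-body \emph{Star models} of \cite{abiuso,lopez} are
\begin{equation}\label{eq:star}
H=z\Big(a+b\sum_{i=k}^N\sigma_i\Big),\qquad z:=\prod_{i=1}^{k-1}\frac{1+\sigma_i}2,\qquad a,b\in\mathbb R .
\end{equation}

\subsection{Interactions of Order at Most Four}

\begin{thm}[The optimum for $k=2,3,4$]\label{thm:small}
Fix $k\in\{2,3,4\}$. There is $c>0$ such that, for all large $N$,
\[
(1-2^{1-k})2^N+N-k+2\ \le\ \cD_k(N)\ \le\ (1-2^{1-k}+e^{-cN})2^N .
\]
Some Star model has effective dimension at least the left-hand side.
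\end{thm}

By \eqref{eq:asymp}, the best Star model has heat capacity within $O(Ne^{-cN})$ of $\cC_k(N)$, and
\[
\cC_k(N)=\tfrac14\big(N\log2+\log(1-2^{1-k})\big)^2+1+o(1).
\]

\subsection{The Five-Body Threshold}
Let $\bar\sigma:=\frac1N\sum_i\sigma_i$, and consider the mixed Curie--Weiss Hamiltonian
\begin{equation}\label{eq:cw}
H_t:=\bar\sigma^4\Big(\frac{5N\log N}{2}(1-\bar\sigma)-t\Big).
\end{equation}

\begin{thm}[Five-body interactions are necessary and sufficient]\label{thm:five}
\leavevmode
\begin{enumerate}
\item For all large $N$ there is $t$ with $|t-N\log2|\le1$ such that
\[
\cC(H_t)\ge\cC^*(2^N)-O\Big(\frac{\log^2N}{N}\Big).
\]
In particular, $\cC_k(N)=\cC^*(2^N)-o(1)$ for every $k\ge5$.
\item There is $\eta>0$ such that $\cD_4^\q(N)\le(1-\eta)2^N$ for all large $N$. In particular, $\cC_4^\q(N)\le\cC^*(2^N)-cN$ for some $c>0$.
\end{enumerate}
\end{thm}

\begin{remark}
The model \eqref{eq:cw} is a mixture of two phases with nearly equal weights. One is nearly uniform on the cube and the other is a single configuration. To keep the first phase uniform, the large part of the energy must vanish to order at least three at $\bar\sigma=0$. To freeze the second, it must have a simple zero at $\bar\sigma=1$. A nonnegative polynomial on $[-1,1]$ with both properties has degree at least five, and $s^4(1-s)$ is the simplest example.
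\end{remark}

\subsection{Two-Body Interactions}
By a \emph{symmetry} we mean a bijection of the cube composed of permutations of the spins, spin flips, and the map
\[
\iota(\sigma):=(\sigma_1,\sigma_1\sigma_2,\dots,\sigma_1\sigma_N).
\]
Symmetries preserve the heat capacity and the class of two-spin Hamiltonians.

\begin{thm}[The exact optimizer]\label{thm:two}
\leavevmode
\begin{enumerate}
\item For every $k\ge2$ and $N\ge k+1$, no Star model \eqref{eq:star} attains $\cC_k(N)$.
\item As $N\to\infty$, we have $\cD_2(N)=2^{N-1}+N+O(N^32^{-N})$, so the best Star model is within $O(N^44^{-N})$ of $\cC_2(N)$. For all large $N$ the supremum $\cC_2(N)$ is attained. The maximizer is unique up to symmetries and additive constants, and it has the form
\begin{equation}\label{eq:opt}
a\sigma_1+b(1+\sigma_1)\sum_{i\ge2}\sigma_i+\gamma\sum_{2\le i<j}\sigma_i\sigma_j,\qquad 0<|\gamma|=O(N2^{-N}).
\end{equation}
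\item For all large $N$, $\cC_2^\q(N)>\cC_2(N)$.
\end{enumerate}
\end{thm}

\begin{thm}[Degeneracy of the first excited level]\label{thm:deg}
Let $N\ge1$. If a two-spin Ising Hamiltonian has a unique ground state, then it takes its second smallest value on at most $2^{N-1}+N-1$ configurations.
\end{thm}

A Star model attains this bound \cite{abiuso}. Equivalently, a graph on $n\ge2$ vertices with real edge weights, in which every nontrivial cut has positive weight, has at most $2^{n-2}+n-2$ minimum cuts. For nonnegative weights the sharp bound is $\binom n2$ \cite{dkl}.

\subsection{Summarizing the Hierarchy}
The table collects the results for Ising models.
\begin{center}
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{c|c|c|c}
$k$ & $\lim_N \cD_k(N)/2^N$ & model & its distance from $\cC_k(N)$\\ \hline
$2$ & $1/2$ & Star & $O(N^44^{-N})$\\
$3$ & $3/4$ & Star & $O(e^{-cN})$\\
$4$ & $7/8$ & Star & $O(e^{-cN})$\\
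$\ge5$ & $1$ & Curie--Weiss \eqref{eq:cw} & $O(N^{-1}\log^2N)$
\end{tabular}
\end{center}

\section{Proofs of the Main Results}\label{sec:proofs}

Throughout, $\P$, $\E$ and $\|\cdot\|_q$ refer to the uniform measure on the cube, or on the eigenvalues of an operator. The letters $c$ and $K$ denote positive constants that do not depend on $N$ or $H$ and may change from line to line. We write $\one$ for an all-plus vector and
\[
I(s):=\tfrac12\big[(1+s)\log(1+s)+(1-s)\log(1-s)\big].
\]
The upper bounds are proved in three stages.
\begin{itemize}
\item We bound $\cD(H)$ by a weighted count of the levels at a prescribed height above the ground state (Lemma \ref{lem:upper}).
\item If this count is large, then fixing boundedly many spins often leaves a Hamiltonian of bounded variance (Proposition \ref{prop:inverse}).
\item We average $H$ over noisy copies of the ground state. This gives a polynomial in one variable which lies below $I$ and touches it at $1$. In degree at most four, this forces large local fields on a linear number of spins. Those fields remove a fraction $2^{1-k}$ of the states from the count.
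\end{itemize}

The second stage and the end of the third use the following two statements. They are proved in Appendices \ref{app:inverse} and \ref{app:tilt}. For $a\in\{-1,1\}^J$, we write $g(a,\cdot)$ for the restriction of $g$ to $\sigma_J=a$.

\begin{prop}\label{prop:inverse}
For every $d\ge0$ and $T,\varepsilon>0$ there is $K$ with the following property. For every polynomial $g$ of degree at most $d$ on $\{-1,1\}^N$, there are $J\subseteq[N]$ with $|J|\le K$ and $A\subseteq\{-1,1\}^J$ such that
\[
\P(\sigma_J\in A)\ge\P(|g|\le T)-\varepsilon\qquad\text{and}\qquad \|g(a,\cdot)\|_2\le K\ \text{ for all }a\in A.
\]
\end{prop}

\begin{lem}\label{lem:tilt}
For all $c_0,K_0>0$ there are $c,K>0$ with the following property. Let $g=w+\sum_i\lambda_i\sigma_i+\rho$, where $w$ is constant, $\rho$ has degree at most $4$, and $\E e^g\le K_0$. Suppose that $|\lambda_i|\ge c_0$ for at least $m$ indices. If $0\le t\le cm$ and $\|\rho\|_2^2\,t^3\le cm$, then $\P(g>-2t)\le Ke^{-t}$.
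\end{lem}

We also use four published results.
\begin{enumerate}
\item[(F1)] A polynomial $g$ of degree at most $d$ on the cube satisfies $\|g\|_q\le(q-1)^{d/2}\|g\|_2$ for $q\ge2$ \cite[Chapter 9]{odonnell}. The same holds for $d$-local Hermitian operators on qubits \cite{mo,montanaro}. In both cases, the Paley--Zygmund inequality then gives $\P(g^2\ge\frac12\|g\|_2^2)\ge9^{-d}/4$.
\item[(F2)] A linear form on the cube with exactly $r$ nonzero coefficients takes any given value with probability at most $2^{-r}\binom r{\lfloor r/2\rfloor}$ \cite{erdos}. This is at most $3/8$ for $r\ge3$, and at most $5/16$ for $r\ge5$.
\item[(F3)] Suppose a multilinear polynomial $g$ of degree $d\ge1$ has $r$ monomials of degree $d$, on disjoint sets of variables, with coefficients of modulus at least $1$. Then $\P(|g|\le\frac12)\le\varepsilon_d(r)$, where $\varepsilon_d(r)\to0$ as $r\to\infty$ \cite{rv}, \cite[Theorem 1.6]{mnv}.
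\item[(F4)] For $s\in[-\frac13,1]$, let $\Delta_s$ be the qubit depolarizing channel, which multiplies each Pauli matrix by $s$. For every $N$-qubit state $\varrho$, the von Neumann entropy of $\Delta_s^{\otimes N}(\varrho)$ is at least $N(\log2-I(s))$. This is King's additivity theorem for the minimal output entropy of unital qubit channels \cite{king}.
\end{enumerate}

\subsection{Two Bounds on the Heat Capacity}
Given $H$, define $x$ by $\cD(H)=D(x)$, and set
\begin{equation}\label{eq:f}
f:=x+\min H-H,\qquad \varphi(v):=e^v\Big(1-v+\frac{v^2}{x+2}\Big).
\end{equation}
Thus $\max f=x$ and $\pi\propto e^f$. Sums below run over the $2^N$ states, and $\sum'$ omits one ground state.

\begin{lem}\label{lem:upper}
Suppose $x\ge6$. Then
\begin{equation}\label{eq:count}
\cD(H)-1\le{\sum}'\varphi(f)\qquad\text{and}\qquad \E e^f\le10 .
\end{equation}
Moreover, $\varphi$ is increasing on $(-\infty,0]$, and for $v\le x$,
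\begin{equation}\label{eq:phi}
\varphi(v)\le1-c\min(v^2,1),\qquad \varphi(v)\le Ke^{-|v|/2},\qquad \varphi(v)\le-\tfrac12e^v\ \text{ if }v\ge2 .
\end{equation}
\end{lem}

\begin{proof}
We have $\varphi(0)=1$ and $\varphi'(v)=e^vv(v-x)/(x+2)$. This gives the monotonicity and the first inequality in \eqref{eq:phi}. The convex function $1-v+v^2/(x+2)$ equals $-(x-2)/(x+2)\le-\frac12$ at both $v=2$ and $v=x$. This gives the third inequality, and shows that $\varphi(x)=1-D(x)$. The second inequality is clear for $v\le0$, and follows from the other two for $v\ge0$.

Since $\cC(H)=x^2/4-1$, we can write
\[
(x+2)\varphi(v)=e^v\big[(v-x/2-1)^2-\cC(H)\big].
\]
The second moment of $f$ under $\pi$ about any point is at least $\cC(H)$, so $\sum\varphi(f)\ge0$. Removing a ground state gives the first part of \eqref{eq:count}. It also follows that $\frac12\sum_{f\ge2}e^f\le2^N$, whence $\E e^f\le2+e^2<10$.
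\end{proof}

\begin{lem}\label{lem:lower}
Let $D=D(x)>1$ and $p_D:=(x+2)/(2x)$. Suppose that one state has Gibbs probability $p_D$, and that the conditional law of the other states has entropy $S\ge\log(D-1)-\varepsilon$, where $0\le\varepsilon\le1$. Then $\cC(H)\ge\cC^*(D)-x\varepsilon/2$.
\end{lem}

\begin{proof}
Write $p=p_D$. The heat capacity is the variance of $-\log\pi$. This variable equals $-\log p$ on the chosen state and has conditional mean $S-\log(1-p)$ elsewhere. Hence
\[
\cC(H)\ge p(1-p)\Big(S+\log\frac p{1-p}\Big)^2\ge p(1-p)(x-\varepsilon)^2,
\]
by \eqref{eq:param}. Finally, $p(1-p)x^2=\cC^*(D)$ and $p(1-p)\le\frac14$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:five}}

\subsubsection{Five-body interactions suffice}
Let $j$ be the number of minus spins and let $b=5\log N$, so that $H_t=\bar\sigma^4(bj-t)$. Let $\E'$ denote the uniform average over $\sigma\ne\one$. We claim that, uniformly for $|t-N\log2|\le1$,
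\begin{equation}\label{eq:flat}
\E'\big[H_t^2\max(1,e^{-H_t})\big]=O(b^2N^{-2}).
\end{equation}
Indeed, $\E H_t^2\le(bN)^2\,\E\bar\sigma^8\le105\,b^2N^{-2}$. If $H_t<0$, then $bj<t$, so $H_t^2\le t^2$ and $e^{-H_t}\le e^{t-bj}$. Such states contribute at most
\[
K2^{-N}t^2e^t\sum_{j\ge1}\binom Nj e^{-bj}=O(N^2\cdot N^{-4}).
\]
This proves \eqref{eq:flat}.

Put $g=e^{-H_t}$. Since $|g-1|\le e|H_t|+H_t^2\max(1,g)$, we get $\E'g=1+o(1)$. Hence $\pi(\one)=e^t/(e^t+(1+o(1))2^N)$. As $p_{2^N}\to\frac12$, continuity gives a value of $t$ in our range with $\pi(\one)=p_{2^N}$. The entropy $S$ of the remaining states satisfies
\[
\log(2^N-1)-S=\frac{\E'[g\log g]-\E'g\,\log\E'g}{\E'g}\le\frac{\E'[g\log g-g+1]}{\E'g}=O(b^2N^{-2}).
\]
Here we used \eqref{eq:flat} and $g\log g-g+1=\int_0^{H_t}ve^{-v}\,dv\le H_t^2\max(1,g)$. Lemma \ref{lem:lower} now proves part (1). \qed

\subsubsection{Four-body interactions do not}
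The next lemma is the only place where a bound on the degree is essential.

\begin{lem}\label{lem:quartic}
There is no sequence of real polynomials $P_N(s)=\sum_{j=0}^4p_js^j$, with $N$ tending to infinity, such that
\begin{enumerate}
\item[(a)] $P_N(1)\to\log2$, and $\limsup_N P_N(s)\le I(s)$ for each $s\in[0,1)$;
\item[(b)] $|p_1|+|p_2|\le K$, $\ p_4\le K$, and $|p_3|\le\frac12|p_4|+K$, for a fixed $K$.
\end{enumerate}
\end{lem}

\begin{proof}
By (a), $p_1+p_2+p_3+p_4=P_N(1)-P_N(0)\ge0$ for large $N$. So (b) gives $|p_4|\le K+|p_3|\le2K+\frac12|p_4|$. Thus $p_1,\dots,p_4$ are bounded, and the $P_N$ have a common Lipschitz constant $K'$ on $[0,1]$. By (a), $I(1)-I(s)\le K'(1-s)$ for all $s\in[0,1)$. This is false, since $I'(s)\to\infty$ as $s\uparrow1$.
\end{proof}

Suppose that, for infinitely many $N$, there is a $4$-local $H$ with $\cD(H)>(1-\eta)2^N$. By Lemma \ref{lem:upper}, $\P(|f|\ge1)\le K\eta+o(1)$. We fix $\eta$ so small that this is eventually less than $9^{-4}/4$. Then $\|f\|_2\le\sqrt2$, by (F1).

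Let $\varrho$ be a pure ground state and put
\[
P_N(s):=\frac1N\Tr\big[f\,\Delta_s^{\otimes N}(\varrho)\big]=\sum_{j=0}^4p_js^j .
\]
Here $Np_j$ is the expectation in $\varrho$ of the weight-$j$ part of $f$. There are $3^j\binom Nj$ Pauli strings of weight $j$, so Cauchy--Schwarz shows that $p_0,p_1,p_2$ are bounded. Also $P_N(1)=x/N\to\log2$.

The Gibbs variational principle, (F4) and \eqref{eq:count} give
\[
NP_N(s)\le\log\Tr e^f-N(\log2-I(s))\le NI(s)+\log10,\qquad -\tfrac13\le s\le1 .
\]
Taking $s=\pm\frac13$ yields $p_4+3|p_3|\le K$. So both conditions of Lemma \ref{lem:quartic} hold, a contradiction. The last assertion of part (2) follows from \eqref{eq:asymp}. \qed

\subsection{Proof of Theorem \ref{thm:small}}\label{sec:small}
Put $M:=(1-2^{1-k})2^N$.

\subsubsection{The lower bound}
Consider the Star model $H=tz(j-1)$, where $j$ counts the minus spins among $\sigma_k,\dots,\sigma_N$ and $t>0$. Away from $\one$ we have $H\ge0$, with equality on $M+N-k+1$ configurations. Each of these has the largest conditional probability given $\sigma\neq\one$. So the conditional entropy is at least $\log(M+N-k+1)$. As $t$ runs over $(0,\infty)$, the probability $\pi(\one)$ takes every value in $(2^{-N},1)$. Lemma \ref{lem:lower}, with $D=M+N-k+2$ and $\varepsilon=0$, gives the lower bound.

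\subsubsection{The upper bound}
Let $H$ be a $k$-spin Hamiltonian with $\cD(H)\ge M+1$, and define $f$ by \eqref{eq:f}. Then $x=N\log2+O(1)$. After flipping spins, we may assume that $\one$ is a ground state.

\smallskip\noindent\emph{Step 1: Fixing boundedly many spins.}
By Lemma \ref{lem:upper}, $\P(|f|\le T)\ge1-2^{1-k}-Ke^{-T/2}$. We take $T$ to be a large constant and apply Proposition \ref{prop:inverse}. This gives $J$ with $|J|\le K$ and $A\subseteq\{-1,1\}^J$ such that
\[
\P(\sigma_J\in A)>1-2^{2-k},\qquad \|f(a,\cdot)\|_2\le K\quad(a\in A).
\]
Enlarging $J$ and $K$, we may assume that $|J|\ge k$.

Let $d\le k$. A nonzero polynomial $\alpha$ of degree at most $d$ on $\{-1,1\}^J$ is nonzero at $2^{|J|-d}$ or more points. To see this, take a monomial of top degree. For every setting of the other variables, $\alpha$ is not identically zero in the variables of that monomial. The $2^{|J|-d}$-th largest value of $|\alpha|$ is continuous and homogeneous in $\alpha$, and $|J|$ is bounded. So compactness gives
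\begin{equation}\label{eq:sz}
|\alpha(a)|\ge c\max|\alpha|\quad\text{for at least }2^{|J|-d}\text{ points }a .
\end{equation}
In particular,
\begin{equation}\label{eq:interp}
\max|\alpha|\le K\max_{B}|\alpha|\quad\text{if }\deg\alpha\le k-2\text{ and }\P(\sigma_J\in B)>1-2^{2-k}.
\end{equation}

Now write
\[
f(a,\sigma)=w(a)+\sum_{i\notin J}\lambda_i(a)\sigma_i+\rho(a,\sigma),
\]
where $\rho$ collects the monomials with at least two variables outside $J$. Each $\lambda_i$ has degree at most $k-1$ in $a$, and each coefficient of $\rho(a,\cdot)$ has degree at most $k-2$. By \eqref{eq:interp} and Parseval's identity, for every $B$ as in \eqref{eq:interp},
\begin{equation}\label{eq:rho}
\max_a\|\rho(a,\cdot)\|_2\le K\max_{a\in B}\|f(a,\cdot)\|_2 .
\end{equation}
Taking $B=A$ shows that $\|\rho(a,\cdot)\|_2\le K$ for all $a$.

\smallskip\noindent\emph{Step 2: Large fields remove states.}
Let $\Gamma:=\{i\notin J:|\lambda_i(\one)|\ge1\}$ and $m:=|\Gamma|$. Suppose first that $m\ge1$. Apply \eqref{eq:sz} to each $\lambda_i$ with $i\in\Gamma$. By the pigeonhole principle, there is a set $U\subseteq\{-1,1\}^J$ of density exactly $2^{1-k}$ such that at least $cm$ indices $i$ satisfy $\min_{U}|\lambda_i|\ge c$.

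We have $\E e^{f(a,\cdot)}\le10\cdot2^{|J|}$ for every $a$. So Lemma \ref{lem:tilt} applies to $f(a,\cdot)$ for $a\in U$, whenever
\begin{equation}\label{eq:tcond}
0\le t\le cm\qquad\text{and}\qquad t^3\max_a\|\rho(a,\cdot)\|_2^2\le cm .
\end{equation}
By \eqref{eq:phi}, the states with $\sigma_J\in U$ then contribute at most $K2^Ne^{-t}$ to the sum in \eqref{eq:count}. There are $M$ other states, so
\begin{equation}\label{eq:key}
\big(\cD(H)-M-1\big)+c\sum_{\sigma:\,\sigma_J\notin U}\min(f^2,1)\le K2^Ne^{-t}.
\end{equation}
Both terms on the left are nonnegative. By (F1), $\E\min(g^2,1)\ge c\min(\|g\|_2^2,1)$ for every $g$ of degree at most $4$. Hence, once $t$ exceeds a constant,
\begin{equation}\label{eq:smallnorm}
\|f(a,\cdot)\|_2^2\le Ke^{-t}\qquad(a\notin U).
\end{equation}

Condition \eqref{eq:tcond} holds for $t=c'm^{1/3}$, with a small constant $c'$. Let $B=U^c$ if $m$ exceeds a large constant, and let $B=A$ otherwise. In both cases $B$ satisfies the hypothesis of \eqref{eq:interp}. By \eqref{eq:rho},
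\begin{equation}\label{eq:decay}
\max_{a\in B}\|f(a,\cdot)\|_2+\max_a\|\rho(a,\cdot)\|_2\le Ke^{-cm^{1/3}} .
\end{equation}

\smallskip\noindent\emph{Step 3: There are linearly many large fields.}
We claim that $m\ge cN$. Otherwise there is a sequence of Hamiltonians with $m/N\to0$. Fix $\sigma_J=a$ and $\sigma_\Gamma=\one$, and let the other spins be independent with mean $s\in[-1,1]$. Write the resulting mean of $f/N$ as
\[
P_a(s)=\sum_{j=0}^4p_j(a)s^j .
\]
Here $p_j$ has degree at most $k-j$ in $a$, and it vanishes for $j>k$. In particular, $p_4$ does not depend on $a$.

This product law has relative entropy at most $NI(s)+(|J|+m)\log2$ with respect to $\P$. So the Gibbs variational principle and \eqref{eq:count} give
\begin{equation}\label{eq:gibbs}
P_a(s)\le I(s)+o(1),\qquad\text{uniformly in $a$ and $s$.}
\end{equation}
Also $P_\one(1)=x/N\to\log2$. Thus $P_\one$ satisfies condition (a) of Lemma \ref{lem:quartic}.

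Fixing $m$ variables in a polynomial of degree at most $4$ multiplies its $L^2$ norm by at most $(m+1)^2$. Indeed, the new coefficients are sums over disjoint families of at most $(m+1)^4$ old ones. So the norms in \eqref{eq:decay} remain bounded after we fix $\sigma_\Gamma=\one$. Cauchy--Schwarz now gives two conclusions.
\begin{itemize}
\item For $a\in B$, the numbers $p_0(a),p_1(a),p_2(a)$ are bounded. By \eqref{eq:interp}, $p_2(\one)$ is bounded too.
\item We have $N|p_1(\one)|\le\sum_{i\notin J\cup\Gamma}|\lambda_i(\one)|+K\sqrt N\le KN$.
\end{itemize}
For $a\in B$, applying \eqref{eq:gibbs} at $\pm s$ gives $p_4s^4+|p_3(a)|s^3\le K$ for $0<s\le1$. Hence $p_4\le K$ and, by \eqref{eq:interp},
\[
|p_3(\one)|\le K_1\big(s|p_4|+Ks^{-3}\big)
\]
for a constant $K_1\ge1$. With $s=1/(2K_1)$, we see that $P_\one$ also satisfies condition (b) of Lemma \ref{lem:quartic}. This contradiction proves the claim.

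\smallskip\noindent\emph{Step 4: Conclusion.}
Since $m\ge cN$, \eqref{eq:decay} gives $\max_a\|\rho(a,\cdot)\|_2\le1/N$ for large $N$. So \eqref{eq:tcond} holds with $t=c'N$, and \eqref{eq:key} proves the upper bound. \qed

\smallskip
For later use, we note that \eqref{eq:smallnorm} with $t=c'N$ and Cauchy--Schwarz give
\begin{equation}\label{eq:rigid}
|f(\sigma)|\le e^{-cN}\qquad\text{whenever }\sigma_J\notin U .
\end{equation}

\subsection{Proof of Theorem \ref{thm:two}}

\subsubsection{No Star model is optimal}
If $b=0$ in \eqref{eq:star}, then adding a field on $\sigma_N$ increases the heat capacity. So let $b\ne0$, and write $\langle\cdot\rangle$ for the Gibbs mean. For any function $g$,
\[
\frac{d}{d\varepsilon}\cC(H+\varepsilon g)\Big|_{\varepsilon=0}=-\langle R(H)g\rangle,\qquad R(v):=(v-\langle H\rangle)^2-2(v-\langle H\rangle)-\cC(H).
\]
At a maximizer, this vanishes for every $g$ of degree at most $k$. Taking $g=1-z$ gives $R(0)=0$. Next take $g=R(a+b\sum_{i\ge k}\sigma_i)$, which has degree two. This gives $\langle zR(H)^2\rangle=0$. But $H$ takes $N-k+2\ge3$ values on $\{z=1\}$, while $R$ has at most two roots. This proves part (1). \qed

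\subsubsection{Locating the near-optimizers}
Let $k=2$ and $D_0:=2^{N-1}+N=D(x_0)$. Let $H$ satisfy $\cD(H)\ge D_0$. Such an $H$ exists by Theorem \ref{thm:small}. We keep the notation of Section \ref{sec:small}.

For $i\in\Gamma$, the affine function $\lambda_i$ has $|\lambda_i(\one)|\ge1$. By \eqref{eq:rigid}, it is exponentially small on $U^c$. Since $|J|$ is bounded, $U^c$ must therefore lie in an affine hyperplane for large $N$. This set has density $\frac12$. By (F2), the equation of the hyperplane involves at most two coordinates. Hence $U^c$ has the form $\{\sigma_u=\pm1\}$ or $\{\sigma_u\sigma_v=\pm1\}$.

After a symmetry, we may thus assume that $|f|\le e^{-cN}$ on $\{\sigma_1=-1\}$. The ground state lies in the other half of the cube, and we may again take it to be $\one$.

Put $y_i=(1-\sigma_i)/2$ for $i\ge2$, and $|y|=\sum_i y_i$. The coefficient of $y_iy_j$ in $f$ is the same on both halves of the cube, so it is at most $4e^{-cN}$ in modulus. On $\{\sigma_1=1\}$, therefore,
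\[
f=x-\sum_ib_iy_i+O(N^2e^{-cN}),
\]
with no error term when $|y|\le1$. Here $b_i\ge0$, and $\sum_ie^{-b_i}\le K$ by \eqref{eq:count}.

Let $\beta=\min_ib_i$ and $\omega=\sum_ie^{-b_i/2}$. Then $\omega\le\min(Ne^{-\beta/2},K\sqrt N)$. By \eqref{eq:phi},
\[
\sum_{\sigma_1=1,\ |y|\ge2}\varphi(f)\le Ke^{x/2}\omega^2e^\omega\le e^{x/2-\beta+O(\sqrt N)}.
\]
If $\beta\le x-2$, then one state with $|y|=1$ has $\varphi(f)\le-\frac12e^{x-\beta}$, which outweighs this sum. Then \eqref{eq:count} gives $\cD(H)\le D_0-1$, a contradiction.

So $\beta>x-2$. Using that $\varphi$ increases on $(-\infty,0]$, we now get
\[
\sum_{\sigma_1=1,\ |y|\ge2}\varphi(f)\le K\sum_{j\ge2}N^jj^2x\,e^{x-j(x-2)}=O(N^32^{-N}).
\]
Let $Z:=\{\sigma_1=-1\}\cup\{\sigma_1=1,\ |y|=1\}$, a set of $D_0-1$ states. From \eqref{eq:count} and \eqref{eq:phi} we conclude that
\begin{equation}\label{eq:close}
0\le\cD(H)-D_0=O(N^32^{-N}),\qquad \sum_Zf^2=O(N^32^{-N}).
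\end{equation}
This proves the formula for $\cD_2(N)$. The estimate for the Star model follows from \eqref{eq:asymp}.

\subsubsection{Uniqueness}
Let $\cN$ be the set of polynomials $F$ of degree at most two with $F(\one)=x_0$ and $\sum_ZF^2\le N^42^{-N}$. By \eqref{eq:close}, $x-x_0=O(N^34^{-N})$. Hence $f+x_0-x\in\cN$ for large $N$.

If $h$ has degree at most two and $h(\one)=0$, then expanding in the $y_i$ as above gives
\begin{equation}\label{eq:Z}
\max|h|\le KN^2\max_Z|h| .
\end{equation}
So $\cN$ is compact and convex, and the supremum $\cC_2(N)$ is attained by some $H=-F$ with $F\in\cN$. By \eqref{eq:Z} again, every $F\in\cN$ is uniformly within $O(N^42^{-N/2})$ of
\[
F_*:=x_0\,\frac{1+\sigma_1}{2}\,(1-|y|).
\]

Suppose that $F_0\ne F_1$ are two maximizers in $\cN$, and let $F_\theta=(1-\theta)F_0+\theta F_1$. Let $\mu$ be the mean of $F_{1/2}$ under the law proportional to $e^{F_{1/2}}$. Define
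\[
\psi(v):=e^v\big[(v-\mu)^2-\cC_2(N)\big],\qquad G(\theta):=\sum_\sigma\psi(F_\theta(\sigma)).
\]
Then $G(0)\ge0$ and $G(1)\ge0$, whereas $G(\frac12)\le0$. We show that $G$ is strictly concave, which is a contradiction.

By comparison with $F_*$, we have $\mu=x_0/2+1$ and $\cC_2(N)=x_0^2/4-1$, up to exponentially small errors. Therefore
\[
\psi''(v)=e^v\big[(v-\mu)^2-\cC_2(N)+4(v-\mu)+2\big]
\]
equals $-x_0+o(1)$ at the values taken by $F_\theta$ on $Z$. Over the states outside $Z\cup\{\one\}$, the sum of $|\psi''(F_\theta)|$ is $O(N^62^{-N})$. With $h=F_1-F_0$, the bound \eqref{eq:Z} gives
\[
G''(\theta)=\sum_\sigma\psi''(F_\theta)h^2\le\Big(-\frac{x_0}2+O(N^{10}2^{-N})\Big)\sum_Zh^2<0 .
\]
Hence the maximizer in $\cN$ is unique.

The set $\cN$ is invariant under $\iota$ and under permutations of $\sigma_2,\dots,\sigma_N$. So the maximizer is invariant too, which forces the form \eqref{eq:opt}. Part (1) shows that $\gamma\ne0$. Parseval's identity on $\{\sigma_1=-1\}$ gives $2^{N-1}\binom{N-1}2\gamma^2\le N^42^{-N}$. This proves part (2). \qed

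\subsubsection{Noncommuting terms help}
Let $n=N-1$ and $\delta:=\binom n2x_0e^{-x_0}$. At the Ising maximizer, $f=F_*+o(1)$ uniformly, and $\varphi(-x_0+o(1))\sim2x_0e^{-x_0}$. The states with $|y|\ge3$ contribute $o(\delta)$ to \eqref{eq:count}. Hence
\begin{equation}\label{eq:classical}
\cD_2(N)\le D_0+(2+o(1))\delta .
\end{equation}

We beat this with a mediator construction of the kind used in perturbation gadgets \cite{kkr}. With $X_i,Y_i,Z_i$ the Pauli matrices, put
\[
\tau_z=\frac{Z_1+Z_2}2,\qquad\tau_x=\frac{X_1X_2-Y_1Y_2}2,\qquad\Pi=\frac{1+Z_1Z_2}2,\qquad L=1+\sum_{i\ge3}Z_i .
\]
On the first two qubits, $\tau_z,\tau_x,\Pi$ vanish on the span of $|01\rangle,|10\rangle$. On the span of $|00\rangle,|11\rangle$, they act as two Pauli matrices and the identity. For $t,\Lambda>0$ and $\kappa=t/(4n-4)$, consider the $2$-local Hamiltonian
\[
\sqrt{2\kappa\Lambda}\,\tau_zL+\Lambda\tau_x+(\Lambda+\kappa n^2-t)\Pi .
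\]
It has $2^n$ zero eigenvalues from the kernel of $\Pi$. The others are $\Lambda+\kappa n^2-t\pm(\Lambda^2+2\kappa\Lambda L^2)^{1/2}$, where $L=n-2j$ with multiplicity $\binom{n-1}j$. As $\Lambda\to\infty$, the upper branch tends to $+\infty$ and the lower branch tends to
\[
t\Big(\frac{j(n-j)}{n-1}-1\Big),\qquad 0\le j\le n-1 .
\]
The heat capacity converges to that of the limiting spectrum.

This spectrum has one state at $-t$ and $D_0-1$ states at $0$. It has $\binom n2$ states at $t'=t(n-3)/(n-1)$, and all other states lie higher. For $|t-x_0|\le1$, the states with positive energy have total weight $O(1)$. So there is $t=x_0+o(1)$ for which the ground state has probability $p_D$, where $D=D_0+3\delta$. For this $t$, we have $t'=x_0-2\log2+o(1)$.

Let $W$ be the total weight of the excited states, and let $\bar E$ and $S$ be their conditional mean energy and entropy. Then
\[
e^S=We^{\bar E}\ge W+W\bar E\ge D_0-1+\binom n2t'e^{-t'}=D_0-1+(4+o(1))\delta .
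\]
Lemma \ref{lem:lower} gives $\cD_2^\q(N)\ge D_0+3\delta$ for large $N$. Together with \eqref{eq:classical}, this proves part (3). \qed

\subsection{Proof of Theorem \ref{thm:deg}}
Add a spin $\sigma_0$ to absorb the fields, and put $V=\{0,\dots,N\}$. The Hamiltonian becomes
\[
G=\text{const}+\sum_{u<v}w_{uv}\sigma_u\sigma_v
\]
on the $2^N$ states of $\{-1,1\}^V/\pm$. We flip spins so that $\one$ is the ground state, and shift the first excited level to zero. It suffices to prove the following statement: if $G(\one)<0$ and $G\ge0$ elsewhere, then $G$ has at most $2^{N-1}+N-1$ zeros.

This is trivial for $N\le2$. We take $N\ge3$ and use induction. Call $u,v$ adjacent if $w_{uv}\ne0$, and let $h_v=\sum_{u\neq v}w_{uv}\sigma_u$. For $U\subsetneq V$, a \emph{$U$-fibre} is the set of $2^{|U|}$ states obtained by fixing the spins outside $U$. The $U$-fibres partition the states. We call the one containing $\one$ \emph{exceptional}.

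\smallskip\noindent\emph{Case 1: Some vertex $v$ has degree at most two.}
If $h_v$ never vanishes, then each $\{v\}$-fibre has at most one zero, and we are done. Suppose that $h_v$ vanishes somewhere. Uniqueness of the ground state gives $h_v(\one)<0$, so $h_v=w(\sigma_a+\sigma_b)$ for two vertices $a,b$ and some $w<0$. We count the zeros in three groups.
\begin{itemize}
\item By induction, at most $2^{N-2}+N-2$ zeros have $\sigma_v=\sigma_a$.
\item Only $2^{N-2}$ states have $\sigma_v\ne\sigma_a$ and $\sigma_a\ne\sigma_b$.
\item At a zero with $\sigma_v\ne\sigma_a=\sigma_b$, flipping $v$ lowers $G$ and so produces the ground state. There is at most one such zero.
\end{itemize}
The total is at most $2^{N-1}+N-1$.

\smallskip\noindent\emph{Case 2: All degrees are at least three, and the graph is not complete.}
Let $U$ be an independent set of size two or three. On a $U$-fibre, $G$ is a constant plus $\sum_{v\in U}h_v\sigma_v$. On a non-exceptional fibre, every zero is a minimizer. On the exceptional fibre, a zero differs from $\one$ in exactly one spin. So the number of zeros is at most
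\begin{equation}\label{eq:indep}
2^{N-|U|}\,\E\prod_{v\in U}\big(1+1_{\{h_v=0\}}\big)+|U|-1 .
\end{equation}
We show that this is at most $2^{N-1}+2$ for a suitable $U$. By (F2), $\P(h_v=0)\le\frac38$ for all $v$.

Suppose some non-adjacent $u,v$ have non-proportional fields. Then $\P(h_u=h_v=0)\le\frac14$, because the two equations determine two of the spins from the others. For $U=\{u,v\}$, the expectation in \eqref{eq:indep} is at most $1+\frac38+\frac38+\frac14=2$, as required.

Otherwise, non-adjacent vertices always have proportional fields, and hence the same neighbours. Let $u$ be a vertex that has a non-neighbour.
\begin{itemize}
\item If $u$ has two non-neighbours, then the three vertices form an independent set $U$. The expectation is at most $1+7\cdot\frac38<4$.
\item If $u$ has exactly one non-neighbour $v$, take $U=\{u,v\}$. The degree of $u$ is $N-1$. For $N\ge6$, the expectation is at most $1+3\cdot\frac5{16}<2$. For $N\le5$, it is at most $\frac{17}8$, and \eqref{eq:indep} is at most $2^{N-1}+2^{N-5}+1$.
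\end{itemize}

\smallskip\noindent\emph{Case 3: The graph is complete.}
Call a triangle \emph{special} if the product of its three weights is positive and the two smallest moduli are equal. Let $U$ be a triangle. Since $G$ has no cubic term, on every $U$-fibre its sums over the two parity classes agree. In particular, the exceptional fibre has at most six zeros.

Suppose that a non-exceptional fibre has at least five zeros. On this fibre $G$ is nonnegative and not identically zero. So its support consists of one point in one parity class and at most two points in the other. Flip spins so that the single point is $({+}{+}{+})$. Then $G$ is a nonnegative combination of at most two of the functions $1_{({+}{+}{+})}+1_\xi$, where $\xi$ has an odd number of minus signs. If $\xi=({-}{-}{-})$, this function has three equal positive couplings. For any other $\xi$ it has exactly one nonzero coupling, which is positive. All three weights of $U$ are nonzero, so they must be $(b+b',b,b)$ in some order, with $b>0$ and $b'\ge0$. Thus $U$ is special.

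Consequently, if some triangle is not special, then $G$ has at most $4(2^{N-3}-1)+6=2^{N-1}+2$ zeros.

Finally, suppose that all triangles are special. Flip spins so that $w_{0v}>0$ for all $v\neq0$. Then all weights are positive, and $w_{uv}\ge\min(w_{ur},w_{rv})$ for distinct $u,v,r$. So for each $\theta>0$, the relation ``$u=v$ or $w_{uv}\ge\theta$'' is an equivalence relation. The resulting partitions $\mathcal P_\theta$ are nested, and
\[
G=\text{const}+\frac12\int_0^{\max w}\sum_{B\in\mathcal P_\theta}\Big(\sum_{v\in B}\sigma_v\Big)^2d\theta .
\]
Order $V$ so that all blocks of all these partitions are intervals. The alternating configuration minimizes every square, so it is a ground state. Some block of $\mathcal P_{\max w}$ contains two consecutive vertices. Exchanging their spins preserves every block sum and gives a different state. This contradicts the uniqueness of the ground state. \qed

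\section{Certifying the Order of the Interactions}\label{sec:witness}

L\'opez Gonz\'alez et al.\ \cite{lopez} proposed using the heat capacity to certify that an unknown Hamiltonian contains interactions of high order. Their thresholds were numerical and concerned small systems. Changing the temperature only rescales $H$, so our theorems give the following tests at every temperature, for large $N$.

\begin{itemize}
\item \emph{Ising systems.} Let $k\in\{2,3,4\}$. For a suitable $c>0$, a heat capacity above $\cC^*((1-2^{1-k})2^N)+e^{-cN}$ certifies an interaction of order greater than $k$. The Star model shows that this threshold is sharp up to the exponentially small term.
\item \emph{Quantum systems.} A heat capacity above $\cC^*((1-\eta)2^N)$ certifies an interaction of order at least five.
\item \emph{Higher orders.} A threshold that certifies order six or more must lie within $O(N^{-1}\log^2N)$ of the absolute maximum $\cC^*(2^N)$, which is of order $N^2$.
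\end{itemize}

Two questions remain open. First, we have not determined the limit of $\cD_k^\q(N)/2^N$ for $k=2,3,4$. We only show that its limit points lie in $[1-2^{1-k},1-\eta]$, and the noncommuting advantage exhibited for $k=2$ is exponentially small. Second, we have not computed how large $N$ must be in the asymptotic statements. They therefore do not identify the optimizers at the small sizes studied numerically in \cite{abiuso,lopez}.

\appendix

\section{Proof of Proposition \ref{prop:inverse}}\label{app:inverse}

Write $g=\sum_S\hat g(S)\sigma_S$, where $\sigma_S=\prod_{i\in S}\sigma_i$. We first control the terms of top degree.

\begin{lem}\label{lem:top}
For $d\ge1$ and $T,\varepsilon>0$ there is $K_0$ with the following property. If $g$ has degree at most $d$ and $\P(|g|\le T)>\varepsilon$, then there is $J_0$ with $|J_0|\le K_0$ and
\[
\sum_{|S|=d,\ S\cap J_0=\varnothing}\hat g(S)^2\le K_0 .
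\]
\end{lem}

\begin{proof}
By scaling, we may take $T=\frac12$. Choose weights $0\le\omega_S\le\hat g(S)^2$ on the $d$-element sets that maximize $W=\sum_S\omega_S$, subject to $\sum_{S\ni i}\omega_S\le1$ for every $i$. Let $J_0$ be the set of indices where this constraint is tight. Then $|J_0|\le dW$. By maximality, $\omega_S=\hat g(S)^2$ whenever $S\cap J_0=\varnothing$. So it suffices to bound $W$ in terms of $d$ and $\varepsilon$.

Let $r$ be a large integer, depending on $d$ and $\varepsilon$. Colour the indices independently and uniformly with colours from $[r]\times[d]$. Let $\mathcal S_\ell$ be the family of $d$-element sets that contain one index of each of the colours $(\ell,1),\dots,(\ell,d)$. The sum $\sum_{S\in\mathcal S_\ell}\omega_S$ has mean $d!\,(rd)^{-d}W$. Its variance is at most
\[
\sum_{S\cap S'\ne\varnothing}\omega_S\omega_{S'}\le dW .
\]
If $W$ exceeds a constant depending on $r$ and $d$, then Chebyshev's inequality gives a colouring in which all $r$ sums are at least $2$. Fix such a colouring.

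The polynomials $g_\ell=\sum_{S\in\mathcal S_\ell}\hat g(S)\sigma_S$ involve disjoint sets of variables, and $\|g_\ell\|_2^2\ge2$. By (F1), the events $\{|g_\ell|\ge1\}$ have probability at least $9^{-d}/4$, and they are independent. For large $r$, at least $9^{-d}r/8$ of them occur, except with probability $\varepsilon/2$.

Now multiply each spin by an independent uniform sign $\tau_{\ell,j}$ attached to its colour. The resulting configuration is again uniform. For fixed $\sigma$, the value of $g$ at this configuration is a multilinear polynomial in $\tau$ of degree at most $d$. The coefficient of $\tau_{\ell,1}\cdots\tau_{\ell,d}$ in this polynomial is $g_\ell(\sigma)$. So (F3) gives $\P(|g|\le\frac12)\le\varepsilon$ for large $r$. This contradicts the hypothesis, and hence $W$ is bounded.
\end{proof}

We prove the proposition by induction on $d$. The case $d=0$ is clear. If $\P(|g|\le T)\le\varepsilon$, take $J$ and $A$ empty. Otherwise, take $J_0$ from Lemma \ref{lem:top} and write $g=g_0+g_1$, where $g_1$ consists of the monomials of degree $d$ that avoid $J_0$. Then $\|g_1\|_2^2\le K_0$. With $T'=T+(2K_0/\varepsilon)^{1/2}$, Markov's inequality gives
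\[
\P(|g_0|\le T')\ge\P(|g|\le T)-\varepsilon/2 .
\]

For each $a\in\{-1,1\}^{J_0}$, the polynomial $g_0(a,\cdot)$ has degree at most $d-1$. The induction hypothesis, with parameters $T'$ and $\varepsilon/2$, gives sets $J_a$ and $A_a$. Put $J=J_0\cup\bigcup_aJ_a$. Let $A$ consist of the configurations on $J$ whose restriction $a$ to $J_0$ and restriction $a'$ to $J_a$ satisfy $a'\in A_a$. Then $|J|$ is bounded and $\P(\sigma_J\in A)\ge\P(|g|\le T)-\varepsilon$.

Fixing at most $|J|$ further variables multiplies an $L^2$ norm by at most $2^{|J|/2}$. So the restrictions of both $g_0$ and $g_1$ to configurations in $A$ have bounded norm. \qed

\section{Proof of Lemma \ref{lem:tilt}}\label{app:tilt}

We may assume that $t\ge1$. After flipping spins, we may also assume that $\lambda_i\ge c_0$ for $i\le m$. Put $\kappa=\|\rho\|_2$ and
\[
\mathcal G:=\{g\le3t,\ |\rho|\le25\kappa t^2\}.
\]
Markov's inequality and (F1) with $q=3t$ give $\P(\mathcal G^c)\le(K_0+1)e^{-3t}$.

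Let $s=\sqrt{t/m}\le1$, and let $\sigma$ be uniform. Obtain $\sigma'$ from $\sigma$ by setting each of the first $m$ spins to $+1$, independently with probability $s$. The density of $\sigma'$ with respect to the uniform measure has $L^2$ norm $(1+s^2)^{m/2}\le e^{t/2}$. By Cauchy--Schwarz, $\sigma'\notin\mathcal G$ with probability at most $\sqrt{K_0+1}\,e^{-t}$.

The number of spins that change is binomial with mean $\sqrt{tm}/2$. By Chernoff's bound, it is at least $\sqrt{tm}/4$, except with probability $e^{-\sqrt{tm}/16}$. This probability is at most $e^{-t}$ when $t\le m/256$.

Each change raises the linear part of $g$ by at least $2c_0$. So with probability at least $1-Ke^{-t}$, both $\sigma$ and $\sigma'$ lie in $\mathcal G$ and
\[
g(\sigma)\le g(\sigma')-\tfrac12c_0\sqrt{tm}+50\kappa t^2\le3t-\tfrac12c_0\sqrt{tm}+50\kappa t^2 .
\]
The right-hand side is at most $-2t$ if $t\le cm$ and $\kappa^2t^3\le cm$, with $c$ small enough in terms of $c_0$. \qed

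\end{document}
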